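\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ra}{\rightarrow}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\Diamond$\medskip}
\begin{document}
\title[Plamenevskaya's class and Markov stabilization]{On Plamenevskaya's class and repeated Markov stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $b$ be a braid on $n$ strands whose closure is drawn in an annulus $A$. The closure is a transverse link in the standard contact $S^3$, and its self-linking number $sl(b)$ is the writhe of $b$ minus $n$. In \cite{Plam}, O. Plamenevskaya associated to this transverse link a class $\psi(b)$ in Khovanov homology. L. Roberts \cite{Rob} showed that $\psi(b)$ spans the bottom level of the filtration coming from the skein homology of $A\times I$, and used this to compare it with the contact element of the branched double cover.

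The main open question about $\psi$ is whether it is \emph{effective}: does it ever distinguish transverse links with the same link type and self-linking number? R. Lipshitz, L. Ng and S. Sarkar \cite{LNS} proved that it does not detect negative flypes. They also proved that, with $2$ inverted, it does not distinguish links which become transversely isotopic after one stabilization. In general, however, arbitrarily many stabilizations are needed \cite{ELT}.

The difficulty is visible in Bar-Natan's homology $BN$, a module over $\Z[H]$. There $\psi$ lifts to a transverse invariant $\beta$ \cite{Coll, LNS}, and a negative stabilization multiplies $\beta$ by $H$. If $l$ stabilizations of $b_0$ agree with $k$ stabilizations of $b'$, we therefore get $H^l\beta(b_0)=\pm H^k\beta(b')$. Since $BN$ has $H$-torsion, and $\psi$ is the reduction of $\beta$ modulo $H$, this says nothing about $\psi$. We will use the skein filtration to cancel the common powers of $H$, for arbitrarily large $k$ and $l$.

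We need two definitions. A Markov move is \emph{free} if it is a conjugation, a negative stabilization, or a positive destabilization. Next, every $k$-fold negative stabilization of $b'\in B_n$ is conjugate to a braid
$$
b'\tau_1\cdots\tau_k,\qquad \tau_j=u_j\,\sigma_{n+j-1}^{-1}\,u_j^{-1},\qquad u_j\in B_{n+j-1}.
$$
We say that it \emph{lies on one page} if some $g\in B_{n+k}$ conjugates every $\tau_j$ to the inverse of a standard generator. This holds for the usual stabilization $b'\sigma_n^{-1}\cdots\sigma_{n+k-1}^{-1}$. It also holds when $k$ different strands are stabilized along disjoint arcs in one page of the open book.

\begin{theorem}\label{thm:main}
Suppose that a sequence of free moves, containing $l$ negative stabilizations, takes $b_0$ to a $k$-fold negative stabilization of $b'$ which lies on one page, where $k\geq1$. Let $\Phi:BN(b_0)\ra BN(b')$ be the isomorphism induced by these moves followed by the $k$ destabilizations.
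\begin{enumerate}
\item If $l<k$, then $\Phi\beta(b_0)=\pm H^{k-l}\beta(b')$.
\item If $l\geq k$, then $H^{l-k+1}\,\Phi\beta(b_0)=\pm H\beta(b')$.
\end{enumerate}
\end{theorem}

Here $sl(b')-sl(b_0)=2(k-l)$. No condition is placed on the order or the position of the free moves. For the original invariant we obtain

\begin{cor}\label{cor:psi}
In the situation of Theorem \ref{thm:main}, the following hold in integral Khovanov homology.
\begin{enumerate}
\item If $sl(b_0)<sl(b')$, then $\psi(b_0)=0$.
\item If $sl(b_0)=sl(b')$, then $2\,\Phi\psi(b_0)=\pm2\,\psi(b')$.
\item If $sl(b_0)>sl(b')$, then $2\,\psi(b')=0$.
\end{enumerate}
\end{cor}

So, with $2$ inverted, $\psi$ cannot distinguish such a pair when the self-linking numbers agree, and otherwise it vanishes on the member with the smaller one. The one-page condition is the only thing separating this from a complete answer over $\Z[\frac12]$:

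\begin{prop}\label{prop:common}
Any two transverse links of the same oriented link type have braid representatives with a common iterated negative stabilization.
\end{prop}

We have not been able to remove the condition, so {\bf this paper does not decide whether $\psi$ is effective}. In particular, we do not know whether the cables of \cite{ELT} satisfy it. Section 7 shows that our main estimate fails without it.

In the first half of the paper we lift the skein filtration to Bar-Natan's complex, and show that free moves only introduce homotopies of low filtration level. In the second half we show that destabilizing along one page makes such homotopies divisible by a high power of $H$, and derive the statements above.

The basis used for the filtration is due to R. Akhmechet \cite{Akh}. D. Hubbard and A. Saltz \cite{HS} studied the filtration level at which $\psi$ becomes exact. The $H$-divisibility of $\beta$ was studied by C. Collari \cite{Coll} and T. Sano \cite{Sano}. The passage from a factor of $H$ to a factor of $2$ is a form of the one-stabilization result of \cite{LNS}. The new ingredients are Propositions \ref{prop:free} and \ref{prop:page}.

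\section{The skein filtration on Bar-Natan's complex}

Let $R=\Z[H]$ and let $V=R[X]/(X^2-HX)$, with
$$
\epsilon(1)=0,\qquad \epsilon(X)=1,\qquad \Delta(a)=(a\otimes1)\,(X\otimes1+1\otimes X-H\,1\otimes1).
$$
For a braid word $b$, let $C(b)$ be the complex which this Frobenius algebra assigns to the closure \cite{BarN}. It is free over $R$, its homology is $BN(b)$, and $C(b)/H$ is the Khovanov complex.

Put $x_i=X$ for $i$ odd and $x_i=H-X$ for $i$ even. Then $x_ix_{i+1}=0$, $x_i^2=Hx_i$, $Vx_i=Rx_i$ and $\epsilon(x_i)=\pm1$. Moreover
\begin{equation}\label{eq:delta}
\Delta(a)=\pm\,(ax_i\otimes1-a\otimes x_{i+1}),
\end{equation}
where the sign depends only on the parity of $i$.

We number the strands, and the non-trivial circles of each resolution, from the inside of $A$. A \emph{state} is a resolution with a label on each circle. A trivial circle is labelled $1$ or $X$, and the $i^{th}$ non-trivial circle is labelled $1$ or $x_i$. The states form a basis of $C(b)$. If $b$ has $n$ strands and the state has $r$ non-trivial circles, its \emph{level} is the integer
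$$
\lambda=\frac{n-r}{2}+\#\{\text{non-trivial circles labelled }1\}.
$$
When $H=0$, the skein grading $\Psi$ of \cite{APS, Rob} equals $2\lambda-n$. Let $F_m(b)$ be the span of the states with $\lambda\leq m$.

\begin{lemma}\label{lem:filt}
Saddles in $A$, and births and deaths of trivial circles, do not increase the level.
\end{lemma}

\pf Nothing needs checking when all the circles involved are trivial. Suppose a trivial circle merges with, or splits from, the $i^{th}$ non-trivial circle. Then $r$ is unchanged, and a label $x_i$ remains a multiple of $x_i$, by $Vx_i=Rx_i$ and (\ref{eq:delta}).

In the remaining cases $r$ changes by $2$, so the other non-trivial circles keep their bases. If the $i^{th}$ and $(i+1)^{st}$ circles merge, then $\frac{n-r}2$ increases by one. The result is zero unless one of the two labels was $1$, and that label is then no longer counted. If a trivial circle splits into the $i^{th}$ and $(i+1)^{st}$ circles, then $\frac{n-r}2$ decreases by one. By (\ref{eq:delta}), each term of the result has at most one of the two new circles labelled $1$. \done

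Thus each $F_m(b)$ is a subcomplex. Only the oriented resolution has $n$ non-trivial circles, so $F_0(b)$ is spanned by the cycle
$$
\beta(b)=x_1\otimes\cdots\otimes x_n .
$$
Up to sign, this is the invariant of \cite{Coll}, and it reduces modulo $H$ to Plamenevskaya's cycle.

Conjugations and braid relations are realized by second and third Reidemeister moves in $A$. The maps and homotopies of \cite{BarN} for these moves are built from the cobordisms in Lemma \ref{lem:filt}. They therefore give filtered homotopy equivalences. These restrict to isomorphisms on $F_0\cong R$, and so take $\beta$ to $\pm\beta$.

In the diagram, a \emph{page} is a radial segment of $A$ which misses the crossings. The following count is the reason for the one-page condition.

\begin{lemma}\label{lem:count}
In a state of level at most $m$, at most $m$ of the circles meeting a given page are labelled $1$.
\end{lemma}

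\pf The page meets the resolution in $n$ points. Each of the $r$ non-trivial circles accounts for at least one of them, and each trivial circle accounts for an even number. Hence at most $\frac{n-r}{2}$ trivial circles meet the page. \done

For a point $p$ of the diagram, let $X_p$ be multiplication by $X$ on the circle through $p$. If $p$ lies on the $i^{th}$ strand of its page, let $U_p$ be multiplication by $x_i$ on that circle. We recall a standard fact.

\begin{lemma}\label{lem:slide}
The homotopy class of $U_p$ depends only on the link component containing $p$. It commutes, up to homotopy, with the maps for conjugations and braid relations.
\end{lemma}

\pf Let $p$ and $p'$ lie on one strand, on opposite sides of a crossing. In both resolutions of the crossing they lie on different arcs. The reverse saddle is then a null-homotopy of $\pm(X_p+X_{p'}-H)$. The positions of $p$ and $p'$ have opposite parity, so $U_p\simeq U_{p'}$. For the second statement, slide $p$ out of the region where the move occurs. \done

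\section{Free moves}

Let $b\in B_n$, and let $b^{\pm}=b\sigma_n^{\pm1}$. The new crossing is attached at a point $q$ on the outermost strand of $b$. As a module, $C(b^\pm)$ has two summands. The oriented resolution of the new crossing gives $C(b)\otimes V$, where $V$ belongs to a new outermost circle. The other resolution gives a copy of $C(b)$, whose elements we write as $y^{\circ}$.

Since $r\equiv n$ modulo $2$, the new circle has basis $\{1,x_{n+1}\}$. For a state $y$ of $b$ we have
\begin{equation}\label{eq:levels}
\lambda(y\otimes x_{n+1})=\lambda(y),\qquad \lambda(y\otimes1)=\lambda(y)+1.
\end{equation}
The Reidemeister maps for negative stabilization and positive destabilization are
$$
\begin{array}{ll}
i:C(b)\ra C(b^-), & i(y)=y\otimes1,\\[2pt]
\rho:C(b^+)\ra C(b), & \rho(y\otimes a)=\epsilon(a)\,y,\quad \rho(y^\circ)=0.
\end{array}
$$

The homotopies produced by free moves will lie in the subcomplex
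$$
\E(b)=\sum_{j\geq0}H^jF_{j+1}(b).
$$

\begin{prop}\label{prop:free}
Let $\phi:C(b_0)\ra C(b)$ be induced by a sequence of free moves containing $l$ negative stabilizations. Then there is an $e\in\E(b)$ with
$$
H^l\,\phi\beta(b_0)=\pm\beta(b)+de .
$$
\end{prop}

\pf We induct on the number of moves, starting with $e=0$. A conjugation preserves the filtration and takes $\beta$ to $\pm\beta$. So does $\rho$, by (\ref{eq:levels}). In these cases we apply the map to the equation.

Now let the next move take $b$ to $b^-$. The resolution underlying $\beta(b)^\circ$ has one trivial circle and $n-1$ non-trivial circles, labelled $x_1,\ldots,x_{n-1}$. As $b^-$ has $n+1$ strands, $\beta(b)^\circ\in F_1(b^-)$. Since $\beta(b)$ is a cycle, only the new crossing contributes to the differential of $\beta(b)^\circ$. By (\ref{eq:delta}),
$$
d\big(\beta(b)^\circ\big)=\pm\big(H\,i\beta(b)-\beta(b^-)\big).
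$$
Applying $H\,i$ to the equation for $b$ therefore gives
$$
H^{l+1}\,i\phi\beta(b_0)=\pm\beta(b^-)+d\big(H\,i(e)\pm\beta(b)^\circ\big).
$$
By (\ref{eq:levels}), $H\,i(e)$ lies in $\sum_j H^{j+1}F_{j+2}(b^-)$, which is contained in $\E(b^-)$. \done

\section{Destabilizing along a page}

Fix $b'\in B_n$ and a $k$-fold stabilization $b'\tau_1\cdots\tau_k$ which lies on one page, with $g\tau_jg^{-1}=\sigma_{i_j}^{-1}$. Let $\bar b$ be $b'$ with $k$ trivial strands added on the outside. We use the diagram
$$
b=(g\,\bar b\,g^{-1})\,w,\qquad w=\sigma_{i_1}^{-1}\cdots\sigma_{i_k}^{-1}.
$$
Let $I:C(b')\ra C(b)$ be the homotopy equivalence induced by the $k$ stabilizations and conjugation by $g$. We will construct a homotopy inverse of $I$ which is divisible by powers of $H$ on low filtration levels.

First we rewrite $I$. Consider the maps
$$
C(b')\stackrel{\nu}{\longrightarrow}C(\bar b)=C(b')\otimes V^{\otimes k}\stackrel{c}{\longrightarrow}C(g\,\bar b\,g^{-1})\stackrel{\eta}{\longrightarrow}C(b).
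$$
Here $\nu(y)=y\otimes1^{\otimes k}$, and $c$ is the equivalence for conjugation. The map $\eta$ is the inclusion of the subcomplex in which every crossing of $w$ has its oriented resolution.

\begin{lemma}\label{lem:I}
$I\simeq\pm\,\eta\,c\,\nu$.
\end{lemma}

\pf We work with the tangle complexes $[u]$ of braid words, up to homotopy \cite{BarN}. These are invertible under composition, and the degree zero endomorphisms of $[1]$ are the integer multiples of the identity. Hence the equivalence between two words for the same braid is unique up to sign.

The complex $[\sigma_i^{-1}]$ has two terms, the second of which is $[1]$. In the bidegree of the inclusion $[1]\ra[\sigma_i^{-1}]$, the homotopy classes of maps form an infinite cyclic group generated by that inclusion. By invertibility the same group is infinite cyclic for every conjugate $\tau$ of $\sigma_i^{-1}$. Let $\eta_\tau:[1]\ra[\tau]$ be a generator. Conjugating by a braid, or adding a strand, takes generators to generators.

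The map for the $j^{th}$ stabilization inserts $u_ju_j^{-1}$ and then applies $i$ between these two factors. Thus it adds a circle labelled $1$ and applies $\pm\eta_{\tau_j}$. The later circles take no part in this step, so all $k$ circles may be added first. The composite of the stabilizations is then $\nu$ followed by $\pm\eta_{\tau_1},\ldots,\pm\eta_{\tau_k}$. Conjugation by $g$ turns $\eta_{\tau_j}$ into $\pm\eta_{\sigma_{i_j}^{-1}}$, and the product of these is $\pm\eta$. \done

Giving each crossing of $w$ its oriented resolution replaces $w$ by parallel strands. Choose a page $P$ through this region, and let $p_j$ and $q_j$ be the points of $P$ on the strands $i_j$ and $i_j+1$. Define
$$
s:C(b)\ra C(g\,\bar b\,g^{-1}),\qquad s=\prod_{j=1}^k\,(X_{p_j}-X_{q_j})\circ\mathrm{pr},
$$
where $\mathrm{pr}$ is the projection onto the image of $\eta$.

The projection is not a chain map, but $s$ is. Indeed, we only have to consider the saddle at the $j^{th}$ crossing of $w$, when the other crossings of $w$ have their oriented resolutions. The points $p_j$ and $q_j$ lie on one connected component of that saddle cobordism. So $X_{p_j}-X_{q_j}$ annihilates its image.

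Let $c'$ be the map for conjugating back, a filtered homotopy inverse of $c$, and set
$$
\pi=(1\otimes\epsilon^{\otimes k})\circ c'\circ s\ :\ C(b)\ra C(b').
$$

\begin{prop}\label{prop:page}
The chain map $\pi$ has the following properties.
\begin{enumerate}
\item $\pi I\simeq\pm\mathrm{Id}$, so $\pm\pi$ is a homotopy inverse of $I$.
\item $\pi\beta(b)=\pm H^k\beta(b')$.
\item $\pi(F_m(b))\subset H^{k-m}C(b')$ for $0\leq m\leq k$.
\item $\pi(\E(b))\subset H^{k-1}C(b')$.
\end{enumerate}
\end{prop}

\pf (1) The positions of $p_j$ and $q_j$ have opposite parity, so
$$
X_{p_j}-X_{q_j}=\pm(U_{p_j}+U_{q_j}-H).
$$
The permutation of $\tau_j$ exchanges the strand $n+j$ with a strand of smaller index. Hence, viewed in the closure of $\bar b$, one of $p_j,q_j$ lies on the $j^{th}$ new circle. The other lies on the closure of $b'$ or on an earlier new circle.

By Lemma \ref{lem:slide}, $c's\eta c\simeq\pm D_1\cdots D_k$ on $C(b')\otimes V^{\otimes k}$. Here $D_j$ is the sum of two terms: multiplication by $x_{n+j}$ on the $j^{th}$ copy of $V$, and an operator which does not involve the copies $j,\ldots,k$. Only $D_k$ involves the last copy. Since $\epsilon(1)=0$ and $\epsilon(x_{n+k})=\pm1$, inserting $1$ in that copy and then applying $\epsilon$ replaces $D_k$ by $\pm1$. Repeat this for $D_{k-1},\ldots,D_1$, and use Lemma \ref{lem:I}.

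(2) In $\beta(b)$ the points $p_j$ and $q_j$ lie on adjacent circles, one labelled $X$ and the other $H-X$. So $X_{p_j}-X_{q_j}$ acts as $\pm H$. The map $c'$ preserves $\beta$ up to sign, and $\epsilon(x_i)=\pm1$.

(3) Take a state of level at most $m$ which survives $\mathrm{pr}$. Expand $s$ into monomials of degree $k$ in the operators $X_p$, with $p\in P$. Suppose a monomial places $X^t$ on a given circle, where $t\geq1$. The result is divisible by $H^t$ if the label is $X$ or $H-X$, and by $H^{t-1}$ if the label is $1$. By Lemma \ref{lem:count}, the second case occurs for at most $m$ circles. Thus $s$ takes the state into $H^{k-m}C(g\,\bar b\,g^{-1})$. The remaining maps are $R$-linear.

(4) For $j\leq k-1$, part (3) takes $H^jF_{j+1}(b)$ into $H^jH^{k-j-1}C(b')$. For larger $j$ there is nothing to prove. \done

Reducing (1) and (3) modulo $H$ gives a statement about the skein filtration itself.

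\begin{cor}\label{cor:skein}
Let $b$ be a $k$-fold negative stabilization which lies on one page. Then every Khovanov cycle of level less than $k$ is a boundary, with any coefficients.
\end{cor}

\section{Results for the transverse invariants}

{\bf Proof of Theorem \ref{thm:main}:} Conjugations are free, so we may assume that the free moves end at the diagram $b$ of section 4. Proposition \ref{prop:free} gives
$$
H^l\,\phi\beta(b_0)=\pm\beta(b)+de,\qquad e\in\E(b).
$$
Apply $\pi$. By parts (2) and (4) of Proposition \ref{prop:page}, there is a chain $v\in C(b')$ with
$$
H^l\,\pi\phi\beta(b_0)=\pm H^k\beta(b')+H^{k-1}dv .
$$
This is an equation in the free module $C(b')$, so we may cancel powers of $H$. If $l<k$ we cancel $H^l$, and if $l\geq k$ we cancel $H^{k-1}$. In both cases the last term is still a boundary. Finally, $\pi\phi$ induces $\pm\Phi$ by part (1) of Proposition \ref{prop:page}. \done

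The remaining factor of $H$ can be exchanged for a factor of $2$.

\begin{lemma}\label{lem:two}
Let $\delta\in C(b)$ be a cycle such that $H\delta$ is a boundary. Then the reduction of $2\delta$ is a boundary in the integral Khovanov complex.
\end{lemma}

\pf Define a ring automorphism $\theta$ of $V$ by $\theta(H)=-H$ and $\theta(X)=X-H$. It fixes $\Delta(1)$, so it commutes with multiplication and with $\Delta$. It therefore gives a chain map of $C(b)$ which anticommutes with $H$ and is the identity modulo $H$.

If $H\delta=du$, then $-H\theta\delta=d\theta u$. Write $u-\theta u=Hv$. Subtracting the two equations and cancelling $H$ gives $\delta+\theta\delta=dv$. Now reduce modulo $H$. \done

{\bf Proof of Corollary \ref{cor:psi}:} For (1), reduce the first part of Theorem \ref{thm:main} modulo $H$, and use that $\Phi$ is induced by a homotopy equivalence. For (2) and (3), apply Lemma \ref{lem:two} to
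$$
\delta=H^{l-k}\,\pi\phi\beta(b_0)\mp\beta(b').
$$
By the second part of the theorem, $H\delta$ is a boundary. \done

{\bf Note:} Since $\beta$ and $\psi$ are transverse invariants, the conclusions hold for two transverse links as soon as the hypothesis holds for some choice of braid representatives.

\section{Common stabilizations}

We use two known results. First, transverse links of the same link type become transversely isotopic after sufficiently many transverse stabilizations (\cite{FT}; see also \cite[section 2]{LNS}). Second, two braids have transversely isotopic closures exactly when they are related by conjugations, positive stabilizations and positive destabilizations \cite{OS, Wr}.

{\bf Proof of Proposition \ref{prop:common}:} Choose braid representatives. A positive stabilization preserves the transverse type of a braid, and stabilizes the transverse type of its mirror. After positive stabilizations we may thus assume that the two mirrors are transversely isotopic. The two braids are then related by conjugations, negative stabilizations and negative destabilizations.

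It suffices to show that any two negative stabilizations of one conjugacy class have a common negative stabilization. Repeated use of this fact moves all the stabilizations in the sequence ahead of all the destabilizations.

Consider $b\sigma_n^{-1}$ and $hbh^{-1}\sigma_n^{-1}$, where $b,h\in B_n$. With $u=h^{-1}$ and $v=hb$, these are conjugate to $uv\sigma_n^{-1}$ and $u\sigma_n^{-1}v$. Set
$$
z=u\,\sigma_n^{-1}\,v\,\sigma_{n+1}\sigma_n^{-1}\sigma_{n+1}^{-1}
 =u\,\sigma_n^{-1}\,v\,\sigma_n^{-1}\sigma_{n+1}^{-1}\sigma_n .
$$
The second expression destabilizes to $u\sigma_n^{-1}v$. Since $\sigma_{n+1}$ commutes with $u$ and $v$, we also have
$$
\sigma_{n+1}^{-1}z\,\sigma_{n+1}=u\,\sigma_n\sigma_{n+1}^{-1}\sigma_n^{-1}\,v\,\sigma_n^{-1},
$$
which destabilizes to $uv\sigma_n^{-1}$. \done

\section{Examples}

{\bf Example 1:} Let $b'\in B_n$. Suppose that $b'\sigma_n^{-1}\cdots\sigma_{n+k-1}^{-1}$ can be reduced to another $n$-braid $b_0$ by any $k$ negative destabilizations, with arbitrary conjugations between them. Read backwards, these are free moves. Corollary \ref{cor:psi} shows that $\psi(b_0)$ and $\psi(b')$ agree up to sign over $\Z[\frac12]$. For $k=1$ this includes the negative flypes and is contained in \cite{LNS}. For larger $k$ the elementary relation between the two classes only says that their difference in $BN$ is annihilated by $H^k$. Theorem \ref{thm:main} says that it is annihilated by $H$.

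{\bf Example 2:} Corollary \ref{cor:skein}, and hence Proposition \ref{prop:page}, fails for stabilizations made on two different pages. Let
$$
b=\sigma_2^{-3}\sigma_1^{-1}\sigma_2^{-3}\sigma_3^{-1}\in B_4 .
$$
Removing $\sigma_3^{-1}$ and conjugating by the half twist gives $\sigma_1^{-3}\sigma_2^{-1}\sigma_1^{-3}$. So $b$ is a $2$-fold negative stabilization of $\sigma_1^{-6}$. We construct a non-zero Khovanov class of level $1$, with coefficients in $\F_2$.

Give the six $\sigma_2$ crossings their unoriented resolutions. This produces trivial circles $c_1,\ldots,c_6$, in cyclic order around $A$. The $\sigma_3$ crossing is attached to $c_1$, and the $\sigma_1$ crossing to $c_4$. On the part of the diagram containing $c_6,c_1,c_2$ and the outermost strand, let $a$ be the sum of the following three configurations.
\begin{enumerate}
\item The $\sigma_3$ crossing has its oriented resolution, $c_1$ is labelled $1$, and the other circles are labelled $X$.
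\item The $\sigma_3$ crossing has its unoriented resolution, the crossing between $c_1$ and $c_2$ is changed to merge them, and all circles are labelled $X$.
\item The same as (2), with $c_6$ in place of $c_2$.
\end{enumerate}
Define $a'$ in the same way from $c_3,c_4,c_5$, the innermost strand and the $\sigma_1$ crossing. Let $Z=a\otimes a'$.

The two merges involving $c_1$ in (1) cancel against the splittings at the $\sigma_3$ crossing in (2) and (3). The same happens in $a'$. Every other term of the differential multiplies $X$ by $X$. So $Z$ is a cycle. Each of its nine states has exactly two non-trivial circles, both labelled $X$, so it has level $1$.

Now remove the two kinks by first Reidemeister moves. Over $\F_2$, and with $H=0$, the map for a kink attached at $q$ sends $y\otimes X$ to $X_qy$ and $y^\circ$ to $0$. Hence $Z$ goes to the state of $\sigma_1^{-6}$ with six circles labelled $X$. That state lies in the lowest homological degree of its complex, so it is not a boundary.

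Consequently, a proof that $\psi$ is never effective would have to use more about the chain $e$ of Proposition \ref{prop:free} than its filtration levels alone, or a different choice of Markov sequence.

\begin{thebibliography}{99}

\bibitem{Akh} R. Akhmechet, \emph{Equivariant annular Khovanov homology}, arXiv:2008.00577.

\bibitem{APS} M. Asaeda, J. Przytycki and A. Sikora, \emph{Categorification of the Kauffman bracket skein module of $I$-bundles over surfaces}, Algebr. Geom. Topol. 4 (2004).

\bibitem{BarN} D. Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. 9 (2005).

\bibitem{Coll} C. Collari, \emph{On transverse invariants from Khovanov-type homologies}, arXiv:1705.03481.

\bibitem{ELT} J. Etnyre, D. LaFountain and B. Tosun, \emph{Legendrian and transverse cables of positive torus knots}, Geom. Topol. 16 (2012).

\bibitem{FT} D. Fuchs and S. Tabachnikov, \emph{Invariants of Legendrian and transverse knots in the standard contact space}, Topology 36 (1997).

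\bibitem{HS} D. Hubbard and A. Saltz, \emph{An annular refinement of the transverse element in Khovanov homology}, Algebr. Geom. Topol. 16 (2016).

\bibitem{LNS} R. Lipshitz, L. Ng and S. Sarkar, \emph{On transverse invariants from Khovanov homology}, Quantum Topol. 6 (2015), 475--513.

\bibitem{OS} S. Orevkov and V. Shevchishin, \emph{Markov theorem for transversal links}, J. Knot Theory Ramifications 12 (2003).

\bibitem{Plam} O. Plamenevskaya, \emph{Transverse knots and Khovanov homology}, Math. Res. Lett. 13 (2006).

\bibitem{Rob} L. Roberts, \emph{On knot Floer homology in double branched covers}, arXiv:0706.0741.

\bibitem{Sano} T. Sano, \emph{Divisibility of Lee's class and its relation with Rasmussen's invariant}, arXiv:1812.10258.

\bibitem{Wr} N. Wrinkle, \emph{The Markov theorem for transverse knots}, Ph.D. thesis, Columbia University, 2002.

\end{thebibliography}

\end{document}
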